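\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Lnorm}[1]{\lVert #1\rVert_{\mathcal{L}^2}}

\title{An elementary proof of exponential rarefaction\\
for random real branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Ancona's theorem that a random degree $d$ real branched covering from a real algebraic curve to the projective line has at least $\ell\sqrt d$ real critical points with probability at most $c_1e^{-c_2\ell^2}$. The proof rests on a dimension count and on Jensen's formula. It needs no peak sections and no Bergman kernel asymptotics, and it removes the original hypothesis $\ell\geq B\log d$.
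\end{abstract}

\section*{Introduction}

Consider a compact connected Riemann surface $X$ of genus $g$ with an anti-holomorphic involution $c_X$ whose fixed locus $\R X$ is not empty. Write $\mathcal{M}^{\R}_d(X)$ for the set of holomorphic maps $u:X\to\C\mathbb{P}^1$ of degree $d$ with $u\circ c_X=\bar u$. Such a real branched covering has $2d+2g-2$ critical points with multiplicity, by the Riemann--Hurwitz formula. How many of them are likely to be real?

Fix a positive volume form $\omega$ on $X$ with $\int_X\omega=1$ and $c_X^*\omega=-\omega$. Ancona \cite{anc} associates with it a natural measure $\mu_d$ on $\mathcal{M}^{\R}_d(X)$, recalled below. The mean number of real critical points has order $\sqrt d$ \cite{anclef}, and we prove the following tail bound.

\begin{thm}\label{main}
There are constants $c_1,c_2>0$, depending only on $(X,c_X,\omega)$, such that for all $d\geq1$ and all $\ell>0$,
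$$\mu_d\big\{u\in\mathcal{M}^{\R}_d(X):\ \#(\Crit(u)\cap\R X)\geq\ell\sqrt d\big\}\leq c_1e^{-c_2\ell^2}.$$
The critical points may be counted with multiplicity.
\end{thm}

The main theorem of \cite{anc} is this bound for a sequence $\ell=\ell(d)\geq B\log d$, where $B>0$. Earlier, Gayet and Welschinger \cite[Theorem 2]{gw} had proved the analogous bound for the real zeros of one random section, with an additional factor $d^{3/2}$.

\paragraph{The measure $\mu_d$.}
Every $u\in\mathcal{M}^{\R}_d(X)$ has the form $u_{\alpha\beta}=[\alpha:\beta]$ for two real sections $\alpha,\beta$ of the line bundle $L=u^*\mathcal{O}(1)$. To sample from $\mu_d$, one picks $L$ uniformly among the real line bundles of degree $d$, and then two independent real sections which are Gaussian for the $\mathcal{L}^2$-product determined by $\omega$.

\paragraph{An example.}
On $\C\mathbb{P}^1$ with the Fubini--Study form, $\alpha$ and $\beta$ are, up to a constant factor, independent Kostlan polynomials $\sum_k\xi_k\binom dk^{1/2}z^k$, with independent standard real Gaussians $\xi_k$. Theorem \ref{main} then bounds the probability that $\alpha\beta'-\beta\alpha'$ has at least $\ell\sqrt d$ real roots.

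\paragraph{About the proof.}
As in \cite{anc}, we count the zeros of the Wronskian $W$ of $\alpha$ and $\beta$. The proof in \cite{anc}, which follows the method of \cite{gw}, shows that few zeros are missing \emph{away from} $\R X$. It uses peak section theory to compare real and complex jets at distance at least $B\log d/\sqrt d$ from $\R X$, bounds every moment of $\log\norm{W}$ there, and tests the Poincar\'e--Lelong formula against cutoff functions.

We bound directly the number of zeros in a small disc. For this, Jensen's formula needs an upper bound for $|W|$ on a circle and a lower bound at \emph{a single point, which we are free to choose}. Both come from the sub-mean value inequality $\norm{s(x)}^2\leq(d+A)\Lnorm{s}^2$. Indeed, the space of sections has dimension at least $d+1-g$, so this inequality must be sharp up to a bounded factor somewhere in every disc of radius $R_0/\sqrt d$, for a large constant $R_0$. We then cover $\R X$ by discs and apply Markov's inequality. Apart from Riemann--Roch and Riemann--Hurwitz, the tools are Cauchy's estimate, Montel's theorem and Jensen's formula.

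These ideas have precedents. Berman \cite[end of Section 3]{berman} combines the sub-mean value inequality with a dimension count to find the size of the Bergman function almost everywhere; see also Berndtsson \cite{bern}. We use the fact that on a curve the error in this argument is bounded, so that it works at the scale $1/\sqrt d$. Jensen's formula is a standard way to bound the probability of having many zeros \cite{st,krish}. In particular, Basu, Dembo, Feldheim and Zeitouni \cite{bdfz} use it on a chain of discs, together with fractional moments, for the real zeros of stationary Gaussian processes. The passage to a real or imaginary part in Lemma \ref{gauss} is also standard, see \cite[Section 4]{bchm}.

\paragraph{Organization of the paper.}
Section \ref{secsetting} recalls the definition of $\mu_d$ and fixes local coordinates. Section \ref{secestimates} bounds an exponential moment of the number of critical points in a disc. Section \ref{secproof} derives Theorem \ref{main} from this bound.

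\section{Random real branched coverings}\label{secsetting}

All constants below are positive and depend only on $(X,c_X,\omega)$. The values of $C$ and $c$ may change from line to line.

\subsection{Background}

We recall the definitions of \cite{anc}. Let $\Pic^d_\R(X)$ be the space of real holomorphic line bundles of degree $d$. Each $L\in\Pic^d_\R(X)$ has a Hermitian metric $h$, invariant under the real structure and unique up to a constant factor, with Chern form $d\cdot\omega$. We write $\norm{s(x)}$ for the pointwise norm of $s\in H^0(X,L)$ and set $\Lnorm{s}^2=\int_X\norm{s(x)}^2\omega$. A \emph{unit section} is an element of $H^0(X,L)$, not necessarily real, with $\Lnorm{s}=1$.

Let $\R H^0(X,L)$ be the Euclidean space of real sections, and let $\mu_L$ be the rotation invariant probability measure on $\mathbb{P}(\R H^0(X,L)^2)$. The map $[\alpha:\beta]\mapsto u_{\alpha\beta}$ identifies the classes of pairs without common zeros with the set $\mathcal{M}^\R_d(X,L)$ of coverings such that $u^*\mathcal{O}(1)=L$. The measure $\mu_d$ is obtained by restricting $\mu_L$ to this set and averaging over $L$ for the Haar probability measure of $\Pic^d_\R(X)$. For small $d$, some of these sets may be empty, and they then contribute $0$.

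\subsection{Local coordinates}\label{seccharts}

Choose finitely many holomorphic charts $\{|\zeta|<4\}$ such that the discs $\{|\zeta|<1\}$ cover $X$, and a smooth real potential of $\omega$ in each chart. Given $x\in X$, pick a chart with $|\zeta(x)|<1$, put $z=\zeta-\zeta(x)$, and subtract from the potential its Taylor polynomial of degree one at $x$. This gives a function $\varphi$ on $\{|z|<2\}$ with $\omega=\frac{i}{2\pi}\partial\bar\partial\varphi$. Thus $\omega$ has density $\rho=\Delta\varphi/4\pi$ with respect to Lebesgue measure. Since $\{|z|<2\}$ lies in the compact set $\{|\zeta|\leq3\}$, we have, uniformly in $x$,
\begin{equation}\label{uniform}
\rho\geq c,\qquad\norm{\varphi}_{C^4}\leq C,\qquad|\varphi(z)|\leq C|z|^2.
\end{equation}
For $0<r\leq1$, the disc $D(x,r)=\{|z|\leq r\}$ contains the Riemannian ball of centre $x$ and radius $cr$. As $\R X$ is a finite union of smooth circles, there is a constant $b$ such that
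\begin{equation}\label{cover}
\R X\text{ is covered by at most $b/r$ discs }D(x_j,r).
\end{equation}

Let $L\in\Pic^d_\R(X)$. For any holomorphic frame $\sigma_0$ of $L$ on $\{|z|<2\}$, the function $\log\norm{\sigma_0}^2+d\cdot\varphi$ is harmonic, hence equal to $2\operatorname{Re}G$ with $G$ holomorphic. The frame $\sigma=e^{-G}\sigma_0$ satisfies $\norm{\sigma}^2=e^{-d\cdot\varphi}$. In the rescaled coordinate $w=\sqrt d\,z$, we represent a section $s$ by the holomorphic function $\hat s$ on $\{|w|<2\sqrt d\}$ given by
\begin{equation}\label{rescale}
s(z)=\sqrt d\;\hat s(w)\,\sigma(z),\qquad\text{so that}\qquad
|\hat s(w)|^2=\frac{\norm{s(z)}^2}{d}\,e^{d\cdot\varphi(z)},\quad |d\cdot\varphi(z)|\leq C|w|^2.
\end{equation}
The \emph{Wronskian} of two sections $s,t$ near $x$ is the function $W_{st}=\hat s\,\hat t'-\hat t\,\hat s'$. If $\alpha$ and $\beta$ have no common zero, the zeros of $W_{\alpha\beta}$ are the critical points of $u_{\alpha\beta}$ in the chart, with the same multiplicities, because $(\hat\beta/\hat\alpha)'=W_{\alpha\beta}/\hat\alpha^2$ and $(\hat\alpha/\hat\beta)'=-W_{\alpha\beta}/\hat\beta^2$.

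\section{Gaussian measures and estimates of the Wronskian}\label{secestimates}

In this section, $L\in\Pic^d_\R(X)$ and $x\in X$ are arbitrary, and we use the coordinates $z$ and $w$ centred at $x$. We assume that $d\geq d_0$, where $d_0\geq2$ is a sufficiently large constant.

\subsection{Gaussian measures}

Let $(e_j)$ be an orthonormal basis of $\R H^0(X,L)$. It is also an orthonormal basis of the complex space $H^0(X,L)$, since the real sections span this space and their Hermitian products are real. From now on, $\alpha$ and $\beta$ are independent copies of $\sum_j\xi_je_j$, where the $\xi_j$ are independent standard real Gaussians. By rotation invariance, $[\alpha:\beta]$ has law $\mu_L$.

\begin{lemma}\label{gauss}
Let $\lambda$ be a complex linear form on $H^0(X,L)$ and let $s$ be a unit section. Then
$$\E|\lambda(\alpha)|\leq\norm{\lambda}\qquad\text{and}\qquad\E|\lambda(\alpha)|^{-1/2}\leq\kappa\,|\lambda(s)|^{-1/2},$$
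where $\kappa=2^{1/4}\,\E|\xi_1|^{-1/2}<\infty$ and $0^{-1/2}=\infty$.
\end{lemma}

\begin{proof}
We have $\E|\lambda(\alpha)|^2=\sum_j|\lambda(e_j)|^2=\norm{\lambda}^2$, which gives the first bound. It also shows that one of the centred real Gaussians $\operatorname{Re}\lambda(\alpha)$ and $\operatorname{Im}\lambda(\alpha)$ has variance at least $\norm{\lambda}^2/2\geq|\lambda(s)|^2/2$. Its modulus is at most $|\lambda(\alpha)|$, which gives the second bound.
\end{proof}

\subsection{Sub-mean value inequality and dimension count}

\begin{lemma}\label{submean}
There is a constant $A$ such that $\norm{s(x)}^2\leq d+A$ for every unit section $s$.
\end{lemma}

\begin{proof}
Write $s=f\sigma$, so that $\norm{s(x)}=|f(0)|$, and put $a=\pi\rho(0)=\Delta\varphi(0)/4\geq c$. Take means over the circle $|z|=r\leq1$. By Taylor's formula and \eqref{uniform}, the mean of $\varphi$ is $ar^2+O(r^4)$ and the mean of $\log\rho$ is $\log\rho(0)+O(r^2)$, since terms of odd degree have mean zero. The mean of $\log|f|^2$ is at least $\log|f(0)|^2$. By convexity of the exponential and $e^{-y}\geq1-y$, the mean of $|f|^2e^{-d\cdot\varphi}\rho$ is therefore at least $|f(0)|^2\rho(0)\,e^{-adr^2}(1-Cr^2-Cdr^4)$. Integrating against $2\pi r\,\dd r$ on $[0,1]$ and substituting $v=adr^2$, we get
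$$1=\Lnorm{s}^2\geq\frac{|f(0)|^2}{d}\int_0^{ad}e^{-v}\Big(1-\frac{Cv}{ad}-\frac{Cv^2}{a^2d}\Big)\dd v\geq\frac{|f(0)|^2}{d}\Big(1-\frac{C'}{d}\Big)$$
for a constant $C'$. For $d\geq2C'$, this gives $|f(0)|^2\leq d+2C'$.
\end{proof}

The lemma holds at every point of $X$. By \eqref{rescale} and Cauchy's estimate on discs of radius $1$, every unit section $s$ thus satisfies
\begin{equation}\label{growth}
|\hat s(w)|+|\hat s'(w)|\leq Ce^{C|w|^2}\qquad\text{for }|w|\leq\sqrt d.
\end{equation}
Because the coefficient of $d$ in Lemma \ref{submean} is exactly $1$, it also gives a lower bound.

\begin{lemma}\label{count}
There are constants $R_0\geq1$ and $\delta>0$ such that every complex subspace $H\subset H^0(X,L)$ of codimension at most one contains a unit section $s$ with $|\hat s(p)|\geq\delta$ for some $|p|\leq R_0$.
\end{lemma}

\begin{proof}
Let $(s_j)$ be an orthonormal basis of $H$ and set $K(y)=\sum_j\norm{s_j(y)}^2$ for $y\in X$. By Cauchy--Schwarz, $K(y)$ is the maximum of $\norm{s(y)}^2$ over the unit sections $s\in H$. Hence $K\leq d+A$. By Riemann--Roch, $\int_XK\omega=\dim H\geq d-g$.

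Since $\rho\geq c$, we can choose the constant $R_0$ so that $U=D(x,R_0/\sqrt d)$ satisfies $\int_U\omega>2(A+g)/d$; we take $d_0\geq4R_0^2$. If $K\leq d/2$ held on all of $U$, we would get the contradiction
$$A+g\geq\int_X(d+A-K)\,\omega\geq\frac d2\int_U\omega>A+g.$$
So $\norm{s(y)}^2\geq d/2$ for some $y\in U$ and some unit section $s\in H$. By \eqref{rescale}, the point $p=w(y)$ satisfies $|\hat s(p)|^2\geq\frac12e^{-CR_0^2}$.
\end{proof}

\subsection{Wronskian and exponential moments}

\begin{lemma}\label{onepoint}
There are unit sections $s,t$ and a point $|w_0|\leq R_0$ such that $|W_{st}(w_0)|\geq c$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{count} to $H^0(X,L)$ to get $s$ and $p$. Apply it again to the space of sections vanishing at $p$, to get a unit section $t$ and a point $q$. By \eqref{growth}, the functions $f_1=\hat s$ and $f_2=\hat t$ satisfy, for a constant $M$,
$$|f_1|,|f_2|\leq M\ \text{ on }\{|w|<2R_0\},\qquad|p|,|q|\leq R_0,\qquad|f_1(p)|\geq\delta,\quad f_2(p)=0,\quad|f_2(q)|\geq\delta.$$
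The set of all quadruples $(f_1,f_2,p,q)$ with these properties, where $f_1,f_2$ are holomorphic on $\{|w|<2R_0\}$, depends only on $R_0$, $M$ and $\delta$. By Montel's theorem it is compact for locally uniform convergence. The function $\max_{|w|\leq R_0}|f_1f_2'-f_2f_1'|$ is continuous on this set. It never vanishes: otherwise $f_2/f_1$ would be constant near $p$, hence zero, and $f_2$ would vanish identically. So it is bounded below by a positive constant.
\end{proof}

\begin{prop}\label{moment}
Let $R_0\leq R\leq\sqrt d/5$, and let $n(x,R)$ be the number of zeros of $W_{\alpha\beta}$ in $\{|w|\leq R\}$, counted with multiplicity. Then, for a constant $C_0$,
$$\E\,2^{n(x,R)/3}\leq e^{C_0R^2}.$$
\end{prop}

\begin{proof}
Take $s,t,w_0$ from Lemma \ref{onepoint}. The Wronskian at $w_0$ is a complex bilinear form on $H^0(X,L)$. Applying the second bound of Lemma \ref{gauss} to $\beta$ with $\alpha$ fixed, and then to $\alpha$, gives
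\begin{equation}\label{negative}
\E|W_{\alpha\beta}(w_0)|^{-1/2}\leq\kappa\,\E|W_{\alpha t}(w_0)|^{-1/2}\leq\kappa^2|W_{st}(w_0)|^{-1/2}\leq C.
\end{equation}
In particular, $W_{\alpha\beta}(w_0)\neq0$ almost surely.

Let $m$ be the mean of $|W_{\alpha\beta}|$ over the circle $|w-w_0|=4R$. On this circle $|w|\leq5R\leq\sqrt d$, so independence, the first bound of Lemma \ref{gauss} and \eqref{growth} give $\E|W_{\alpha\beta}(w)|\leq2\,\E|\hat\alpha(w)|\,\E|\hat\beta'(w)|\leq Ce^{CR^2}$. Hence
\begin{equation}\label{positive}
\E\,m\leq Ce^{CR^2}.
\end{equation}

Let $w_1,w_2,\dots$ be the zeros of $W_{\alpha\beta}$ inside the circle, repeated according to multiplicity. Those counted by $n(x,R)$ lie within distance $2R$ of $w_0$. By Jensen's formula and convexity of the exponential,
$$2^{n(x,R)}|W_{\alpha\beta}(w_0)|\leq|W_{\alpha\beta}(w_0)|\prod_{j\geq1}\frac{4R}{|w_j-w_0|}=\exp\int_0^{2\pi}\log|W_{\alpha\beta}(w_0+4Re^{i\theta})|\,\frac{\dd\theta}{2\pi}\leq m.$$
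H\"older's inequality, \eqref{negative} and \eqref{positive} now yield
$$\E\,2^{n(x,R)/3}\leq(\E\,m)^{1/3}\big(\E|W_{\alpha\beta}(w_0)|^{-1/2}\big)^{2/3}\leq Ce^{CR^2}.$$
Since $R\geq1$, the factor $C$ can be absorbed in the exponent.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
Set
$$c_0=\frac{\log2}{3b},\qquad\varepsilon=\min\Big\{\frac{c_0}{2C_0},\frac1{10(g+1)}\Big\},\qquad c_2=\frac{c_0\varepsilon}{2}.$$
A covering has at most $2d+2g-2\leq2(g+1)d$ critical points, so we may assume that $\ell\leq2(g+1)\sqrt d$. If $d<d_0$ or $\varepsilon\ell<R_0$, then $\ell$ is at most $\ell_0=\max\{2(g+1)\sqrt{d_0},R_0/\varepsilon\}$, and the bound holds trivially with $c_1=e^{c_2\ell_0^2}$.

In the remaining case, $d\geq d_0$ and $R=\varepsilon\ell$ satisfies $R_0\leq R\leq\sqrt d/5$. By \eqref{cover}, we can cover $\R X$ by $k\leq b\sqrt d/R$ discs $D(x_j,R/\sqrt d)$. Fix $L\in\Pic^d_\R(X)$ and put $N=\sum_{j=1}^kn(x_j,R)$. Whenever $\alpha$ and $\beta$ have no common zero, $u_{\alpha\beta}$ has at most $N$ real critical points, counted with multiplicity. The inequality between geometric and arithmetic means and Proposition \ref{moment} give
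$$\E\,2^{N/(3k)}\leq\frac1k\sum_{j=1}^k\E\,2^{n(x_j,R)/3}\leq e^{C_0R^2}.$$
By Markov's inequality,
\begin{align*}
\mu_L\big\{u\in\mathcal{M}^\R_d(X,L):\ \#(\Crit(u)\cap\R X)\geq\ell\sqrt d\big\}
&\leq\Prob\big(N\geq\ell\sqrt d\big)\leq e^{C_0R^2}\,2^{-\ell\sqrt d/(3k)}\\
&\leq e^{C_0R^2-c_0\ell R}\leq e^{-c_2\ell^2}.
\end{align*}
The constants do not depend on $L$, so averaging over $\Pic^d_\R(X)$ completes the proof.
\end{proof}

\end{document}
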